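\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}

\title[A short proof of Lipschitz stability for radiative potentials]{A short proof of Lipschitz stability for radiative potentials in parabolic equations with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Lipschitz stability theorem of Ait Ben Hassi, Chorfi and Maniar for two bounded potentials in a parabolic equation with dynamic boundary conditions. The hypotheses are unchanged, and no Carleman estimate is assumed. Two time-independent inequalities for one multiplier lead directly to a weighted bound at the measurement time, from which the theorem follows in a few lines.
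\end{abstract}

\maketitle

\section{Introduction and main result}

The subject of this paper is the stable recovery of a bulk potential and a surface potential in a parabolic system with dynamic boundary conditions, from one snapshot of the temperature and its evolution in a small interior region.

Throughout, $\Omega\subset\mathbb{R}^N$, $N\ge2$, is a bounded connected open set with $C^2$ boundary $\Gamma$ and outer unit normal $\nu$. A time $T>0$ and a nonempty open set $\omega\Subset\Omega$ are given. The temperature $Y=(y,y_\Gamma)$ solves
\begin{equation}\label{sys}
\begin{cases}
\partial_t y=\dv(A\nabla y)+B\cdot\nabla y+py &\text{in }(0,T)\times\Omega,\\
\partial_t y_\Gamma=\dv_\Gamma(D\nabla_\Gamma y_\Gamma)-\partial_\nu^A y+b\cdot\nabla_\Gamma y_\Gamma+qy_\Gamma &\text{on }(0,T)\times\Gamma,\\
y_\Gamma=y_{|\Gamma} &\text{on }(0,T)\times\Gamma,\\
Y(0)=Y_0=(y_0,y_{0,\Gamma}).
\end{cases}
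\end{equation}
Here $\partial_\nu^A y=A\nabla y\cdot\nu$, and $\nabla_\Gamma$, $\dv_\Gamma$ are the gradient and the divergence of the metric induced on $\Gamma$; the field $D\nabla_\Gamma y_\Gamma$ is regarded as a tangent field. All coefficients are independent of time. The drifts satisfy $B\in L^\infty(\Omega)^N$ and $b\in L^\infty(\Gamma)^N$. The matrices $A\in C^1(\overline\Omega;\mathbb{R}^{N\times N})$ and $D\in C^1(\Gamma;\mathbb{R}^{N\times N})$ are symmetric and, for some $\beta>0$,
\[
A\zeta\cdot\zeta\ge\beta|\zeta|^2,\qquad D\zeta\cdot\zeta\ge\beta|\zeta|^2,\qquad \zeta\in\mathbb{R}^N.
\]
We put $\LL^2=L^2(\Omega)\times L^2(\Gamma)$, $\LL^\infty=L^\infty(\Omega)\times L^\infty(\Gamma)$ and
\[
\HH^k=\{(w,w_\Gamma)\in H^k(\Omega)\times H^k(\Gamma)\colon w_{|\Gamma}=w_\Gamma\},\qquad k=1,2.
\]
The space $\mathbb{W}^{2,\infty}$, with norm $\|\cdot\|_{2,\infty}$, is built from $W^{2,\infty}$ in the same way.

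\smallskip
\noindent\textbf{Inverse potentials problem.}\\
Fix $0<t_0<t_1\le T$ and $r,R>0$, and write $\theta=(t_0+t_1)/2$ and $\omega_{t_0,t_1}=(t_0,t_1)\times\omega$. The initial data and the potentials range over
\begin{align*}
\mathcal{I}&=\{Y_0\in\mathbb{W}^{2,\infty}\colon y_0,y_{0,\Gamma}\ge r,\ \|Y_0\|_{2,\infty}\le R\},\\
\mathcal{P}&=\{(p,q)\in\LL^\infty\colon \|p\|_\infty,\|q\|_\infty\le R\}.
\end{align*}
One wishes to find $(p,q)$ from $Y(\theta)$ and the values of $y$ in $\omega_{t_0,t_1}$, without knowing $Y_0$. We give a new proof of the following result of Ait Ben Hassi, Chorfi and Maniar \cite[Theorem 1]{ACM}. The dependence of constants on the fixed coefficients $A,B,D,b$ is not displayed.

\begin{theorem}\label{thm}
There is $C=C(\Omega,\omega,t_0,t_1,r,R)>0$ with the following property. If $Y$ and $\widetilde Y$ solve \eqref{sys} with potentials $(p,q),(\widetilde p,\widetilde q)\in\mathcal{P}$ and initial data $Y_0,\widetilde Y_0\in\mathcal{I}$, respectively, then
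\[
\|(p-\widetilde p,q-\widetilde q)\|_{\LL^2}\le C\left(\|Y(\theta)-\widetilde Y(\theta)\|_{\HH^2}+\|\partial_t y-\partial_t\widetilde y\|_{L^2(\omega_{t_0,t_1})}\right).
\]
\end{theorem}

Results of this kind go back to Bukhgeim and Klibanov \cite{BK}, who in 1981 brought Carleman estimates to coefficient identification. In 1998, Imanuvilov and Yamamoto \cite{IY} reached Lipschitz stability for parabolic source problems by means of the weights of Fursikov and Imanuvilov \cite{FI}. Yamamoto and Zou \cite{YZ} treated the radiative potential in 2001. For dynamic boundary conditions, the Carleman estimate is due to Maniar, Meyries and Schnaubelt \cite{MMS}, and its anisotropic version to Ait Ben Hassi, Chorfi, Maniar and Oukdach \cite{ACMO}; see \cite{ACM2} for coupled systems.

The proof in \cite{ACM} imports the estimate of \cite{ACMO}, whose derivation follows fifteen space-time cross products through two large parameters. Two further lemmas then pass from space-time integrals to the time $\theta$. The survey \cite[Section 3.2]{CM} presents a quicker passage for source problems, which requires a Carleman bound for the time derivative. Huang, Imanuvilov and Yamamoto \cite{HIY} simplified the local form of the method by removing its cut-off functions. Both of these arguments take a Carleman estimate as their starting point.

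Our proof also belongs to the Bukhgeim--Klibanov method, but it establishes only the weighted inequality that the method needs. Three choices make this short.
\begin{enumerate}
\item Bulk and surface are treated as one self-adjoint operator, tested against one multiplier. A single additive constant in the multiplier absorbs every unfavorable gradient term, in $\Omega$ and on $\Gamma$. All integrations by parts in space take place in a lemma involving neither time nor the Carleman parameter.
\item The weight has double poles at $t_0$ and $t_1$. Its time derivative then contributes only error terms.
\item A step function of time is added to the symmetric part of the conjugated operator. Its jump produces the norm at time $\theta$, so no separate energy estimate is required.
\end{enumerate}
Several ingredients are borrowed. The spatial weight and the splitting of the conjugated operator come from \cite{FI}; see \cite{Ph} for a Hilbert space treatment of such splittings. The multiplier computation is Rellich's identity. That surface diffusion can control the tangential term in this identity was found in \cite{MMS}, and the boundary algebra below is equivalent to an identity in \cite{ACMO}. Poles of higher order are familiar in control theory, see, e.g., \cite{FGIP}. What we contribute is the arrangement (1)--(3).

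Section \ref{sec2} contains the facts we need on the direct problem. In Section \ref{sec3}, we prove the weighted inequality and deduce Theorem \ref{thm}. The classical construction of the weight is included in Appendix \ref{app}.

\section{General Framework}\label{sec2}

\subsection{Notations}
We write $W=(w,w_\Gamma)$, $V=(v,v_\Gamma)$, and so on. Products, positive parts and inequalities of pairs are taken componentwise. A continuous function $f$ on $\overline\Omega$ is identified with the pair $(f,f_{|\Gamma})$. The scalar product and the norm of $\LL^2$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and
\[
|W|_1^2=\|\nabla w\|_{L^2(\Omega)}^2+\|\nabla_\Gamma w_\Gamma\|_{L^2(\Gamma)}^2,\qquad \|W\|_1^2=\|W\|^2+|W|_1^2.
\]
The letters $c,C$ denote positive constants with the dependence allowed in Theorem \ref{thm}. In particular, they never depend on the parameter $s$ introduced below.

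For $W\in\HH^2$ and $P=(p,q)\in\mathcal{P}$, let
\begin{gather*}
\cL W=\bigl(-\dv(A\nabla w),\ -\dv_\Gamma(D\nabla_\Gamma w_\Gamma)+\partial_\nu^A w\bigr),\\
\cB W=(B\cdot\nabla w,\ b\cdot\nabla_\Gamma w_\Gamma),\qquad \cA_PW=-\cL W+\cB W+PW.
\end{gather*}
Then \eqref{sys} reads $\partial_tY=\cA_PY$, $Y(0)=Y_0$. By Green's formula,
\begin{equation}\label{green}
\langle\cL W,U\rangle=\int_\Omega A\nabla w\cdot\nabla u\dd x+\int_\Gamma D\nabla_\Gamma w_\Gamma\cdot\nabla_\Gamma u_\Gamma\dd S,\qquad U\in\HH^1.
\end{equation}

\subsection{Well-posedness and pointwise bounds for the solution}
Well-posedness is known \cite{ACMO,MMS}, and can be seen as follows. If the term $\partial_\nu^Aw$ is omitted, the equation $(1+\cL)W=F\in\LL^2$ becomes a coercive elliptic equation on $\Gamma$ followed by a Dirichlet problem in $\Omega$. With $C^1$ coefficients and a $C^2$ boundary, both have unique solutions in $H^2$ \cite[Theorems 8.8 and 8.12]{GT}. Since $\partial_\nu^A\colon H^2(\Omega)\to L^2(\Gamma)$ is compact, $1+\cL\colon\HH^2\to\LL^2$ is Fredholm of index zero. It is injective by \eqref{green}, hence an isomorphism. Thus the nonnegative symmetric operator $\cL$ is self-adjoint with domain $\HH^2$.

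By \eqref{green}, $\beta|W|_1^2\le\|\cL W\|\|W\|$, so $\cB+P$ has $\cL$-bound zero. Such perturbations preserve the generation of analytic semigroups \cite[Theorem III.2.10]{EN}. Consequently, for $Y_0\in\HH^2$, both $Y=\e^{t\cA_P}Y_0$ and $\partial_tY=\e^{t\cA_P}\cA_PY_0$ belong to
\begin{equation}\label{reg}
C([0,T];\LL^2)\cap C^\infty((0,T];\HH^2).
\end{equation}

The next bounds were obtained in \cite{ACM} from the Trotter product formula. We use Stampacchia's truncation argument instead, as in \cite[Section 2]{ACM2}.

\begin{lemma}\label{lem:bounds}
There is $M=M(\Omega,R)$ such that, for $Y_0\in\mathcal{I}$ and $P\in\mathcal{P}$,
\[
Y(t)\ge r\e^{-Rt},\qquad |\partial_tY(t)|\le M\e^{Rt},\qquad 0\le t\le T.
\]
\end{lemma}

\begin{proof}
Let $U$ belong to \eqref{reg}, with $\partial_tU\le\cA_PU$ and $U(0)\le0$. Testing with $U^+\in\HH^1$ and using \eqref{green}, we get
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|U^+\|^2\le-\beta|U^+|_1^2+C|U^+|_1\|U^+\|+R\|U^+\|^2\le C\|U^+\|^2.
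\]
Hence $U\le0$ by Gronwall's lemma. Since $\|Y_0\|_{2,\infty}\le R$, we have $|\cA_PY_0|\le M$ for some $M=M(\Omega,R)$. As $\cA_P1=P$ and $|P|\le R$, the above applies to $U=r\e^{-Rt}-Y$ and to $U=\pm\partial_tY-M\e^{Rt}$.
\end{proof}

\section{Stability estimate for radiative potentials}\label{sec3}

\subsection{A Carleman estimate at the measurement time}
Fix $\eta\in C^2(\overline\Omega)$ such that
\begin{equation}\label{eta}
\eta=0\ \text{ and }\ \partial_\nu\eta<0\ \text{ on }\Gamma,\qquad \nabla\eta\ne0\ \text{ in }\overline\Omega\setminus\omega
\end{equation}
(see Appendix \ref{app}). Given $K,\lambda>0$, set
\[
X=A\nabla\eta,\qquad \sigma=X\cdot\nabla\eta\ge0,\qquad h=\e^{\lambda\eta},\qquad \rho=h(\lambda\sigma+K).
\]
All of these are of class $C^1$ on $\overline\Omega$. On $\Gamma$, we have $h=1$ and $X=-|\nabla\eta|A\nu$. Define
\[
\cM W=(2hX\cdot\nabla w,\,0)+\rho W,\qquad \cQ W=(h^2\sigma w,\,0).
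\]

\begin{lemma}\label{lem:mult}
The numbers $K$ and $\lambda$ can be fixed so that, for all $W\in\HH^2$,
\begin{align}
\langle\cM W,\cL W\rangle&\ge c\|W\|_1^2-C\|W\|^2,\label{ML}\\
-\langle\cM W,\cQ W\rangle&\ge c\|W\|^2-C\|w\|_{L^2(\omega)}^2.\label{MQ}
\end{align}
\end{lemma}

\begin{proof}
\emph{Choice of $K$.} In this step, $C_0$ is a constant independent of $K$ and $\lambda$. Consider the Rellich field
\[
J=(A\nabla w\cdot\nabla w)X-2(X\cdot\nabla w)A\nabla w\in W^{1,1}(\Omega)^N.
\]
Since $A$ is symmetric, the second derivatives of $w$ cancel in
\begin{align*}
\dv J+2(X\cdot\nabla w)\dv(A\nabla w)&=\sum_{i,j}\Bigl(\dv(a_{ij}X)-2\sum_ka_{ik}\partial_kX_j\Bigr)\partial_iw\,\partial_jw\\
&\le C_0|\nabla w|^2.
\end{align*}
Moreover,
\[
J\cdot\nabla h=\lambda h\bigl(\sigma A\nabla w\cdot\nabla w-2(X\cdot\nabla w)^2\bigr)\le\lambda h\sigma A\nabla w\cdot\nabla w.
\]
On $\Gamma$, the Gram determinant $g(\zeta)=(A\nu\cdot\nu)(A\zeta\cdot\zeta)-(A\zeta\cdot\nu)^2$ does not change when a multiple of $\nu$ is added to $\zeta$. Therefore
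\[
J\cdot\nu=|\nabla\eta|\bigl((\partial_\nu^Aw)^2-g(\nabla w)\bigr)\ge-|\nabla\eta|\,g(\nabla_\Gamma w_\Gamma)\ge-C_0|\nabla_\Gamma w_\Gamma|^2.
\]
Put
\[
I_1=\int_\Omega h\sigma A\nabla w\cdot\nabla w\dd x,\qquad I_2=\int_\Omega h|\nabla w|^2\dd x+\int_\Gamma|\nabla_\Gamma w_\Gamma|^2\dd S.
\]
The three inequalities above and the divergence theorem for $hJ$ give
\begin{align*}
-2\int_\Omega h(X\cdot\nabla w)\dv(A\nabla w)\dd x
&\ge\int_\Gamma J\cdot\nu\dd S-\int_\Omega\bigl(J\cdot\nabla h+C_0h|\nabla w|^2\bigr)\dd x\\
&\ge-\lambda I_1-C_0I_2.
\end{align*}
On the other hand, $\rho\ge K$ on $\Gamma$, so \eqref{green} with $U=\rho W$ gives
\[
\langle\rho W,\cL W\rangle\ge\lambda I_1+K\beta I_2-C_{K,\lambda}|W|_1\|W\|.
\]
Take $K=(C_0+1)/\beta$ and add these two estimates. Since $I_2\ge(\min h)|W|_1^2$, Young's inequality yields \eqref{ML} for every $\lambda>0$, with constants depending on $\lambda$.

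\emph{Choice of $\lambda$.} Integrating by parts once, we find
\begin{align*}
-\langle\cM W,\cQ W\rangle&=-\int_\Omega h^3\sigma\bigl(X\cdot\nabla(w^2)+(\lambda\sigma+K)w^2\bigr)\dd x\\
&=\int_\Omega h^3\bigl(2\lambda\sigma^2+\dv(\sigma X)-K\sigma\bigr)w^2\dd x-\int_\Gamma\sigma(X\cdot\nu)w_\Gamma^2\dd S.
\end{align*}
By \eqref{eta}, $\sigma$ has a positive minimum on $\overline\Omega\setminus\omega$, and $-\sigma X\cdot\nu$ has a positive minimum on $\Gamma$. Fix $\lambda$ so large that $2\lambda\sigma^2+\dv(\sigma X)-K\sigma\ge1$ on $\overline\Omega\setminus\omega$. Then \eqref{MQ} follows.
\end{proof}

From now on $K$ and $\lambda$ are fixed. The function
\[
\alpha=1+\frac{\max h-h}{\lambda}\in C^2(\overline\Omega)
\]
is constant on $\Gamma$ and satisfies $\alpha\ge1$ and $\nabla\alpha=-h\nabla\eta$.

\begin{proposition}\label{prop}
There are $s_1\ge1$ and $C>0$ such that
\[
\sqrt s\,\|\e^{-s\alpha}V(\theta)\|^2\le\int_{t_0}^{t_1}\|\e^{-s\alpha}(\partial_tV-\cA_PV)\|^2\dd t+C\|v\|_{L^2(\omega_{t_0,t_1})}^2
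\]
for all $s\ge s_1$, $P\in\mathcal{P}$ and $V\in C^1([t_0,t_1];\HH^2)$.
\end{proposition}

\begin{proof}
Let $s\ge1$, $\gamma(t)=(t-t_0)(t_1-t)$ and $\mu(t)=s\gamma(\theta)^2/\gamma(t)^2$. Since $|\mu'|^2\le Cs^2\gamma^{-6}$, we have
\begin{equation}\label{mu}
\mu\ge\mu(\theta)=s,\qquad \mu^2+|\mu'|^2\le\frac Cs\,\mu^3\qquad\text{on }(t_0,t_1).
\end{equation}
Set
\[
F=\partial_tV-\cA_PV,\qquad W=\e^{-\mu\alpha}V,\qquad E=\mu\|W\|_1^2+\mu^3\|W\|^2.
\]
Because $\alpha\ge1$, the $\HH^2$ norms of $W$ and $\partial_tW$ decay faster than any power of $1/\mu$ at $t_0$ and $t_1$. Hence all time integrals below converge, and the endpoints $t_0,t_1$ contribute nothing.

We have $\e^{-\mu\alpha}A\nabla v=A\nabla w-\mu hwX$, and $\e^{-\mu\alpha}$ commutes with tangential derivatives on $\Gamma$. The product rule therefore gives
\begin{equation}\label{conj}
\e^{-\mu\alpha}F=\partial_tW+\mu\cM W+\cL W-\mu^2\cQ W+(\mu'\alpha+\mu m-P)W-\cB W,
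\end{equation}
where $m=\bigl(\dv(hX)-B\cdot\nabla\alpha-\rho,\ -X\cdot\nu-\rho\bigr)$ is a fixed element of $\LL^\infty$. Let $\chi$ be the indicator function of $(t_0,\theta)$, and put
\[
G_1=\partial_tW+\mu\cM W,\qquad G_2=\cL W-\mu^2\cQ W+\sqrt s\,\chi W.
\]
By \eqref{conj}, the norm of $G_1+G_2-\e^{-\mu\alpha}F$ is at most $C\|W\|_1+C(\mu+|\mu'|)\|W\|$. Thus \eqref{mu} implies
\begin{equation}\label{upper}
\langle G_1,G_2\rangle\le\frac14\|G_1+G_2\|^2\le\frac12\|\e^{-s\alpha}F\|^2+\frac CsE.
\end{equation}

We now bound the two parts of $\langle G_1,G_2\rangle$ from below. The operators $\cL$ and $\cQ$ are symmetric and independent of $t$, so
\begin{align}
\int_{t_0}^{t_1}\langle\partial_tW,G_2\rangle\dd t&=\frac{\sqrt s}2\|W(\theta)\|^2+\int_{t_0}^{t_1}\mu\mu'\langle W,\cQ W\rangle\dd t\notag\\
&\ge\frac{\sqrt s}2\|W(\theta)\|^2-\frac Cs\int_{t_0}^{t_1}E\dd t,\label{low1}
\end{align}
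again by \eqref{mu}. Lemma \ref{lem:mult} and the bound $\|\cM W\|\le C\|W\|_1$ give
\begin{align}
\langle\mu\cM W,G_2\rangle&\ge cE-C\mu\|W\|^2-C\sqrt s\,\mu\|W\|_1\|W\|-C\mu^3\|w\|_{L^2(\omega)}^2\notag\\
&\ge\Bigl(c-\frac C{\sqrt s}\Bigr)E-C\|v\|_{L^2(\omega)}^2,\label{low2}
\end{align}
where we used $\mu\ge s$, $2\mu^2\|W\|_1\|W\|\le E$ and $\mu^3\e^{-2\mu\alpha}\le1$. Integrating \eqref{upper} and \eqref{low2} and combining them with \eqref{low1}, we obtain
\[
\frac{\sqrt s}2\|W(\theta)\|^2+\Bigl(c-\frac C{\sqrt s}\Bigr)\int_{t_0}^{t_1}E\dd t\le\frac12\int_{t_0}^{t_1}\|\e^{-s\alpha}F\|^2\dd t+C\|v\|_{L^2(\omega_{t_0,t_1})}^2.
\]
For large $s$, the second term on the left is nonnegative. Since $W(\theta)=\e^{-s\alpha}V(\theta)$, the claim follows.
\end{proof}

\subsection{Proof of the stability estimate}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $P=(p,q)$, $f=(p-\widetilde p,q-\widetilde q)$, $Z=Y-\widetilde Y$ and $V=\partial_tZ$. By \eqref{reg}, $V\in C^1([t_0,t_1];\HH^2)$, and
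\[
f\widetilde Y=V-\cA_PZ,\qquad \partial_tV-\cA_PV=f\,\partial_t\widetilde Y.
\]
Lemma \ref{lem:bounds} gives $\widetilde Y(\theta)\ge r\e^{-Rt_1}$, and $|\partial_t\widetilde Y|\le M\e^{Rt_1}$ on $[t_0,t_1]$. We use the first identity at $t=\theta$, and then the second one in Proposition \ref{prop}. For $s\ge s_1$, this yields
\begin{align*}
\|\e^{-s\alpha}f\|^2&\le C\|\e^{-s\alpha}V(\theta)\|^2+C\|Z(\theta)\|_{\HH^2}^2\\
&\le\frac C{\sqrt s}\|\e^{-s\alpha}f\|^2+C\|\partial_tz\|_{L^2(\omega_{t_0,t_1})}^2+C\|Z(\theta)\|_{\HH^2}^2.
\end{align*}
Fix $s\ge s_1$ with $C/\sqrt s\le1/2$, and absorb the first term on the right. Since $\|f\|\le\e^{s\max\alpha}\|\e^{-s\alpha}f\|$, the theorem is proved.
\end{proof}

Since $y_\Gamma(\theta)$ is the trace of $y(\theta)$, we also recover the uniqueness statement of \cite{ACM}.

\begin{corollary}
In the setting of Theorem \ref{thm}, suppose that $y(\theta)=\widetilde y(\theta)$ in $\Omega$ and $\partial_ty=\partial_t\widetilde y$ in $\omega_{t_0,t_1}$. Then $(p,q)=(\widetilde p,\widetilde q)$.
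\end{corollary}

\begin{remark}
Lemma \ref{lem:bounds} was applied only to $\widetilde Y$. Theorem \ref{thm} therefore holds, with the same constant, for $\widetilde Y_0\in\mathcal{I}$ and arbitrary $Y_0\in\LL^2$.
\end{remark}

\begin{remark}
In our normalization, the zero-order coefficient of the bulk multiplier in \cite{ACM,ACMO} is $2\lambda h\sigma$, which vanishes at the critical points of $\eta$. This leaves a local gradient term that has to be eliminated afterwards. The tangential gradient needs a further argument with the second-order surface operator; see \cite[Section 2.1]{CM}. With $\rho=h(\lambda\sigma+K)$ acting on both components, \eqref{ML} controls the whole $\HH^1$ norm, and neither step arises. Our proof also needs no weighted bound for $\partial_tV$, for $\partial_\nu^Av$ or for second-order derivatives.
\end{remark}

\appendix
\section{The weight function}\label{app}

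A function satisfying \eqref{eta} was constructed by Fursikov and Imanuvilov \cite[Lemma 1.1]{FI}. We include a version of their argument.

Since $\Gamma$ is of class $C^2$, gluing local defining functions with a partition of unity gives $\eta_0\in C^2(\overline\Omega)$ with $\eta_0=0$ and $\partial_\nu\eta_0<0$ on $\Gamma$. Its critical set is a compact subset of $\Omega$. Take $\varphi\in C_c^\infty(\Omega)$ equal to $1$ on an open neighborhood $O$ of this set.

By Sard's theorem, the critical values of the $C^1$ map $\nabla\eta_0\colon\Omega\to\mathbb{R}^N$ form a null set. For a sufficiently small regular value $\zeta$, the function $\eta_1(x)=\eta_0(x)-\varphi(x)\,\zeta\cdot x$ has no critical point in $\overline\Omega\setminus O$, and only nondegenerate ones in $O$. Its critical set is compact and discrete, hence finite.

As $N\ge2$, removing finitely many points does not disconnect $\Omega$. We can therefore move the critical points into $\omega$ one at a time, each along an arc that avoids the others, by the flow of a smooth vector field supported near that arc. Composing these flows gives a diffeomorphism $\Phi$ of $\Omega$ that is the identity near $\Gamma$. Then $\eta=\eta_1\circ\Phi^{-1}$ satisfies \eqref{eta}.

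\end{document}
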